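# A short proof of Yuan's theorem on edge blow-ups of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan determined the Turán number of the edge blow-up $G^{p+1}$ for $p\ge\chi(G)+1$. His result is exact, and gives all extremal graphs, for non-bipartite $G$ and for a class of bipartite $G$. For the remaining $G$ it gives sharp bounds that differ by a constant. We give a short proof of the full theorem, quoting only the Erdős–Stone theorem and Ramsey's theorem. The structure of the extremal graphs comes from deleting a single $K_p$, as in Turán's proof of his theorem.

## 1. Introduction

Let $G$ be a graph with $m\ge1$ edges, and let $p\ge\chi(G)+1$, so that $p\ge3$. The *edge blow-up* $L=G^{p+1}$ is obtained by extending each edge of $G$ to a $K_{p+1}$, using $p-1$ new vertices for each edge. Isolated vertices of $G$ affect nothing below, so we assume there are none.

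We write $+$ for the join, $T_p(n)$ for the Turán graph, and $\mathrm{EX}$ for the set of extremal graphs. Let $f(r,r)$ be the largest number of edges in a graph whose matching number and maximum degree are both at most $r$. Its value is known [2], but we do not need it.

The theorem uses the following parameters.

- The *decomposition family* $\mathcal M$ consists of the minimal graphs $M$ such that $L\subseteq (M\cup\overline K_t)+T_{p-1}((p-1)t)$ for some $t$.
- $q$ is the least size of an independent vertex cover of a member of $\mathcal M$, and $s=q-1$.
- $k$ is the least degree $d_M(z)$, over all $M\in\mathcal M$ and all vertices $z$ in an independent vertex cover of $M$ of size $q$.
- $\mathcal B$ consists of the graphs $M[C]$, where $M\in\mathcal M$ and $C$ is a vertex cover of $M$ with $|C|\le s$. If there are none, $\mathcal B=\{K_q\}$.
- If $G$ is bipartite, $A$ is a smallest side among all its bipartitions.

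Put $g(n)=e(\overline K_s+T_p(n-s))$.

**Theorem** (Yuan [13, Theorems 2.3 and 2.4]). *Let $n$ be sufficiently large.*

*(i) If $G$ is bipartite and $q=|A|$, then*
$$g(n)+\mathrm{ex}(s,\mathcal B)\le \mathrm{ex}(n,L)\le g(n)+\binom s2+f(k-1,k-1),$$
*and both bounds are best possible.*

*(ii) If $G$ is bipartite and $q<|A|$, or if $G$ is not bipartite, then*
$$\mathrm{ex}(n,L)=g(n)+\mathrm{ex}(s,\mathcal B),$$
*and the extremal graphs are exactly the graphs $Q+T_p(n-s)$ with $Q\in\mathrm{EX}(s,\mathcal B)$.*

### Previous proofs

Earlier results covered matchings [8, 11], stars [3, 1], paths [6], and cycles and many trees [7].

Yuan's proof uses Simonovits's progressive induction [11]. It sorts the vertices by their approximate degrees into a large Turán subgraph, cleans that subgraph, and estimates the contribution of an exceptional class. It quotes Liu's description of $\mathcal M$ [7] and the Chvátal–Hanson theorem [2]. For the upper bound in (i) it also quotes the main counting lemma of Chen, Gould, Pfender and Wei [1].

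Zhang [14] later proved a structure theorem for a wider class of forbidden graphs, using stability, symmetric subgraphs and progressive induction. Together with Liu's lemma it gives (ii), but it does not supply the count needed for (i). The spectral version of Fang and Lin [5] uses Yuan's theorem as an input.

### What is new

The theorem is Yuan's. We give new, short arguments for its two difficult steps.

1. **The structure (Section 3).** We find a large complete $p$-partite subgraph whose transversal $K_p$'s all have the same common neighbourhood. One degree count then gives the exact structure. There is no stability argument, approximate partition, exceptional class or cleaning step.
2. **The count (Lemma 5).** We prove the inequality of Chen, Gould, Pfender and Wei directly for $p\ge3$. The only fact about matchings used is that a maximum matching has no augmenting path of length one or three.

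Lemma 1 is Liu's lemma, and Lemma 4 is a form of an embedding lemma in [13] that goes back to [3, 1]. We prove both. Deleting a clique is Turán's idea [12]. Collecting common neighbours while shrinking a Turán subgraph, and tracking the surplus $\mathrm{ex}(n,L)-g(n)$, are ideas from [11, 13]. As in [13], we do not estimate how large $n$ must be.

### The two quoted results

An *$a$-box* in a graph consists of $p$ disjoint $a$-sets of vertices, called *classes*, with all edges between different classes present. Edges inside classes are allowed. A *sub-box* is obtained by shrinking the classes. A *transversal* consists of one vertex from each class. A *common neighbour* of a box or a transversal is a vertex adjacent to all its vertices.

**Erdős–Stone theorem** [4]. *For fixed $a$ and $\varepsilon>0$ and large $n$, every $n$-vertex graph with at least $(1-\frac1{p-1}+\varepsilon)\frac{n^2}2$ edges contains an $a$-box.*

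**Ramsey's theorem for boxes.** *For every $b$ there is $R\ge b$ such that, if the transversals of an $R$-box are coloured with $p+1$ colours, then all transversals of some $b$-sub-box have the same colour.*

This follows from Ramsey's theorem for $p$-sets [10]. Number each class $1,\dots,R$, and give $\{j_1<\dots<j_p\}$ the colour of the transversal $(j_1,\dots,j_p)$. Then cut a monochromatic set of size $pb$ into $p$ consecutive pieces.

## 2. The parameters and the lower bound

Let $\ell=|V(L)|$, so $\ell\ge2m$. Call the $m$ cliques that form $L$ its *blocks*, and call the vertices outside $V(G)$ *private*. A *$j$-cut* is a set containing exactly $j$ vertices of every block. The 1-cuts are the crosscuts of hypergraph Turán theory [9].

If $X$ is a 2-cut, then $L[X]$ has exactly $m$ edges, one in each block, and no isolated vertices.

**Lemma 1.** *Let $J$ be any graph, and let $K$ be a complete $(p-1)$-partite graph with classes of size at least $\ell$. Then $L\subseteq J+K$ if and only if $L[X]\subseteq J$ for some 2-cut $X$. Hence $\mathcal M=\{L[X]:X\text{ is a 2-cut}\}$.*

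*Proof.* Let $X$ be a 2-cut. A proper $(p-1)$-colouring of $G-X$ extends block by block to $L-X$, so $L\subseteq L[X]+K$.

Conversely, a copy of $L$ in $J+K$ has at least two vertices of every block in $J$. Each block has only two non-private vertices, so by discarding private vertices we obtain a 2-cut inside $J$.

The graphs $L[X]$ all have $m$ edges and no isolated vertices, so none properly contains another. This gives the last assertion. ∎

We record three consequences.

**(A)** An independent vertex cover of $L[X]$ is the same thing as a 1-cut contained in $X$. The degree of a vertex in $L[X]$ is the number of blocks containing it. Every 1-cut $S$ extends to a 2-cut by adding a private vertex from each block, and this 2-cut induces a star forest with centres $S$.

Thus $q$ is the least size of a 1-cut, and $k$ is the least number of blocks through a vertex of a smallest 1-cut. Fix a 1-cut $S$ of size $q$ and a vertex $z\in S$ lying in exactly $k$ blocks. The corresponding forest $M_0\in\mathcal M$ consists of $q$ stars, one of which has exactly $k$ edges.

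**(B)** If $k\ge2$, then $S$ contains no private vertex, so $S$ is one side of a bipartition of $G$. Since $A$ is also a 1-cut, $q=|A|$. In particular, $k=1$ in case (ii) of the theorem.

**(C)** Let $Q$ have $s$ vertices, and let $K'$ be complete $p$-partite with classes of size at least $\ell$. Then $Q+K'$ is $L$-free if and only if $Q$ is $\mathcal B$-free.

Indeed, by Lemma 1, $Q+K'$ contains $L$ exactly when the join of $Q$ with one class of $K'$ contains some $M\in\mathcal M$. This happens exactly when $M[C]\subseteq Q$ for some vertex cover $C$ of such an $M$.

By the definition of $q$, the graph $\overline K_s$ is $\mathcal B$-free. So (C) gives, for every $G$ and all large $n$,
$$\mathrm{ex}(n,L)\ge g(n)+\mathrm{ex}(s,\mathcal B)\ge g(n).\tag{1}$$

## 3. The structure of extremal graphs

**Lemma 2.** *For every $a\ge1$ there is $R(a)\ge a$ with the following property. In an $L$-free graph, every $R(a)$-box has an $a$-sub-box such that either the sub-box has a common neighbour, or none of its transversals has a common neighbour.*

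*Proof.* Take $R(a)$ from Ramsey's theorem with $b=a\ell$, and let $(U_1,\dots,U_p)$ be an $R(a)$-box. If some vertex has at least $a$ neighbours in every $U_i$, the first alternative holds.

Otherwise, assign to each vertex of the graph one *type* $i$ such that it has fewer than $a$ neighbours in $U_i$. The vertices of $U_i$ necessarily have type $i$. Colour a transversal $0$ if it has no common neighbour, and otherwise by the type of one of its common neighbours. Take a monochromatic $a\ell$-sub-box $(B_1,\dots,B_p)$. If its colour is $0$, the second alternative holds. So suppose, by symmetry, that its colour is $p$. We find a copy of $L$.

Since $\chi(G)\le p-1$, we can embed $G$ in $B_1\cup\dots\cup B_{p-1}$ with adjacent vertices in different classes. Using $p-3$ new vertices per edge, extend each edge to a clique with one vertex in each of $B_1,\dots,B_{p-1}$.

We now add two vertices of type $p$ to each of these $m$ cliques in turn. Let $C$ be the current clique, and let $Z$ be the set of vertices of type $p$ added so far. Then $|Z|<2m\le\ell$. The set $Z$ and its neighbours account for at most $a|Z|<|B_p|$ vertices of $B_p$. So some $y\in B_p\setminus Z$ has no neighbour in $Z$.

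The transversal $C\cup\{y\}$ has a common neighbour $y'$ of type $p$. By its type, $y'\notin B_1\cup\dots\cup B_{p-1}$. Also $y'\notin Z$, because $y'$ is adjacent to $y$. Thus $y$ and $y'$ are new vertices that extend $C$ to a $K_{p+1}$. After $m$ steps we have a copy of $L$, a contradiction. ∎

**Proposition 3.** *For large $n$, every $F\in\mathrm{EX}(n,L)$ has a vertex partition $W\cup V_1\cup\dots\cup V_p$ with $|W|=s$, and $\ell$-sets $B_i\subseteq V_i$, such that*
$$N(b)=V(F)\setminus V_i\qquad\text{for all }i\text{ and all }b\in B_i.$$

*Proof.* Put $a_q=\ell$ and $a_j=R(a_{j+1})$ for $j=q-1,\dots,0$. By (1) and the Erdős–Stone theorem, $F$ contains an $a_0$-box. Choose the largest $j\le q$ such that some $a_j$-box has a set $W$ of $j$ common neighbours.

If $j=q$, then $W$ and one class of the box contain $M_0$, and Lemma 1 gives $L\subseteq F$. Hence $|W|=j\le s$.

Apply Lemma 2 to this box in $F-W$, with $a=a_{j+1}$. The maximality of $j$ excludes the first alternative. We therefore obtain an $\ell$-box $(B_1,\dots,B_p)$ in which *every transversal has common neighbourhood exactly $W$*.

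Let $T$ be any transversal of this box. Every vertex outside $W$ has at most $p-1$ neighbours in $T$, so
$$e(F)-e(F-T)=\sum_{v\in T}d_F(v)-\binom p2\le(p-1)n+|W|-\binom p2\le g(n)-g(n-p).\tag{2}$$
For the last inequality, the same count in $\overline K_s+T_p(n-s)$ shows that $g(n)-g(n-p)=(p-1)n+s-\binom p2$.

Put $\phi(n)=\mathrm{ex}(n,L)-g(n)$. Since $e(F-T)\le\mathrm{ex}(n-p,L)$, inequalities (1) and (2) give
$$0\le\phi(n)\le\phi(n-p)$$
for all large $n$. A non-increasing sequence of non-negative integers is eventually constant. Hence $\phi(n)=\phi(n-p)$ for all sufficiently large $n$.

For such $n$, equality holds throughout (2) for every $T$. So $|W|=s$, and every $v\notin W$ has exactly one non-neighbour in every transversal. Here a vertex counts as its own non-neighbour.

The non-neighbours of $v$ in the box lie in a single class $B_i$, since otherwise some transversal would contain two of them. They fill $B_i$, since otherwise some transversal would contain none. Put $v$ in $V_i$. This gives the required partition. ∎

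For Sections 4 and 5, fix $F\in\mathrm{EX}(n,L)$ with this partition and the box $(B_1,\dots,B_p)$. Let $H_i=F[V_i]$ and $H=H_1\cup\dots\cup H_p$. No edge of $H$ meets the box.

## 4. The case $k=1$

Here $M_0$ consists of $s$ stars and a single edge. If $H_i$ had an edge, then this edge and $s$ stars from $W$ into $B_i$ would form a copy of $M_0$. This copy is joined to all the other classes of the box, so Lemma 1 would give $L\subseteq F$.

Hence $F-W$ is $p$-partite. Since $W$ is joined to the box, (C) shows that $Q=F[W]$ is $\mathcal B$-free. Therefore
$$e(F)\le e(Q)+s(n-s)+e(T_p(n-s))\le \mathrm{ex}(s,\mathcal B)+g(n).$$
By (1), equality holds. This forces $F=Q+T_p(n-s)$ with $Q\in\mathrm{EX}(s,\mathcal B)$. Conversely, every such graph is $L$-free by (C), and so is extremal.

By (B), this proves (ii). It also proves the inequalities in (i) when $k=1$.

## 5. The case $k\ge2$

Put $r=k-1$, and write $\nu(\cdot)$ for the matching number.

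**Lemma 4.** *Every $x\in V_i$ satisfies $d_H(x)+\nu\big(H[N_F(x)\setminus(W\cup V_i)]\big)\le r$.*

*Proof.* Suppose not. Then there are $k$ cliques that pairwise meet only in $x$, each consisting of $x$ together with either an $H$-neighbour of $x$ or an edge of $H$ in another part. Each clique meets at most two of the parts $V_j$, and has one more vertex than the number of parts it meets.

Extend each clique to a $K_{p+1}$ by adding an unused box vertex from every part it misses. As $p\ge3$, each clique receives at least one vertex. Choose one added vertex from each, and call these $u_1,\dots,u_k$.

By (B), $S$ is one side of a bipartition of $G$, and $d_G(z)=k$. Map $z$ to $x$, its neighbours to $u_1,\dots,u_k$, and $S\setminus\{z\}$ onto $W$. Map the remaining vertices of $G$ to distinct unused box vertices.

The edges at $z$ already have their blocks. Every other edge of $G$ now joins $W$ to a class of the box, and we complete it to a $K_{p+1}$ with unused vertices from the other $p-1$ classes. Only $\ell$ vertices are used in all, so no class runs out. This gives $L\subseteq F$, a contradiction. ∎

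Let $\nu_i=\nu(H_i)$ and $\nu=\sum_i\nu_i$. For $x\in V_i$, let $\mu(x)$ be the number of non-neighbours of $x$ in $\bigcup_{j\ne i}V_j$.

A maximum matching of $H-V_i$ has $\nu-\nu_i$ edges, and all but at most $\mu(x)$ of them lie in $N_F(x)$. So Lemma 4 gives, for every $i$ and every $x\in V_i$,
$$d_H(x)\le r,\qquad d_H(x)-\mu(x)\le r-\nu+\nu_i,\qquad \nu-\nu_i\le r.\tag{3}$$
The third inequality is the second one applied to a vertex of $B_i$.

Put $\sigma_i=\sum_{x\in V_i}(d_H(x)-\mu(x))$. Then $\frac12\sum_i\sigma_i$ is the number of edges inside the parts minus the number of non-edges between them. Hence
$$e(F)\le g(n)+\binom s2+\frac12\sum_i\sigma_i.\tag{4}$$
The next lemma therefore gives the upper bound in (i).

**Lemma 5.** $\sum_i\sigma_i\le2f(r,r)$.

*Proof.* If $\nu\le r$, then $\sum_i\sigma_i\le2e(H)\le2f(r,r)$ by the definition of $f$.

So suppose that $t=\nu-r\ge1$. By (3), $\nu_i\ge t$ for all $i$, and each vertex of $V_i$ contributes at most $\nu_i-t$ to $\sigma_i$. Number the parts so that $\nu_1$ is largest. For each $j\ne1$ there is a third index $i\notin\{1,j\}$, and so
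$$2\le 2\nu_j\le\nu_1+\nu_j\le\nu-\nu_i\le r.\tag{5}$$

*The part $V_1$.* The disjoint union of $H_1$ and $r-\nu_1$ stars $K_{1,r}$ has matching number and maximum degree at most $r$. Thus
$$\sigma_1\le2e(H_1)\le2f(r,r)-2r(r-\nu_1).\tag{6}$$

*A part $V_j$ with $j\ne1$.* Fix a maximum matching of $H_j$. By (5), its $2\nu_j$ vertices contribute at most $2\nu_j(\nu_j-t)\le r(\nu_j-t)$ to $\sigma_j$.

The unmatched vertices are independent, so they contribute at most the number of edges of $H_j$ joining them to the matching. Each matching edge meets at most $r$ such edges. Indeed, if at most one of its ends has unmatched neighbours, it meets at most $r-1$. If both ends do, they have the same single unmatched neighbour, as otherwise the matching could be enlarged. In that case it meets $2\le r$ such edges. Hence
$$\sigma_j\le r(\nu_j-t)+r\nu_j=2r\nu_j-rt.\tag{7}$$

Adding (6) and the $p-1$ inequalities (7) gives
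$$\sum_i\sigma_i\le2f(r,r)+2r(\nu-r)-(p-1)rt=2f(r,r)-(p-3)rt\le2f(r,r).\qquad∎$$

## 6. Both bounds in (i) are best possible

**The upper bound is attained for every pair $(q,k)$.** Let $G$ consist of $q$ disjoint stars $K_{1,k}$. A smallest 1-cut has one vertex in each component of $L$, lying in all $k$ blocks of that component. So the parameters of $G$ are $q=|A|$ and $k$.

Take a graph $E$ with $f(k-1,k-1)$ edges whose matching number and maximum degree are at most $k-1$. Place it in one Turán class of $K_s+T_p(n-s)$. A copy of $L$ in the resulting graph would have a component avoiding $K_s$. By Lemma 1 applied to the star $K_{1,k}$, the graph $E$ would then contain $K_{1,k}$ or $k$ disjoint edges, which is impossible.

**The lower bound is attained, even when it is below the upper bound.** Let $G$ be the double star whose two adjacent centres both have degree $d\ge3$. Then $|A|=d$. A 1-cut misses one of the centres, so it needs $d$ vertices to meet the blocks at that centre. Hence $q=d=|A|$.

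The set $A$ contains a leaf, so $k=1$, and Section 4 shows that the lower bound is attained. The two centres form a vertex cover of $G\in\mathcal M$, so $K_2\in\mathcal B$ and $\mathrm{ex}(s,\mathcal B)=0<\binom s2$.

This completes the proof of the theorem. ∎

**Remark (equality in the upper bound).** In the course of his proof, Yuan also notes the form of an extremal graph attaining the upper bound in (i). It is $K_s+T_p(n-s)$ with an extremal graph for $f(k-1,k-1)$ placed in one class. Our proof gives this too. For $k=1$ it is contained in Section 4, so let $k\ge2$.

When $\nu>r$, inequality (7) is strict. If $\nu_j=t$, then $\sigma_j\le0$. Otherwise $r\ge4$ by (5), and each matching edge meets at most $r-1$ of the edges counted.

So equality in the upper bound requires equality in (4), together with $\nu\le r$, $\mu\equiv0$ and $e(H)=f(r,r)$. Then $\nu=r$, since otherwise a disjoint edge could be added to $H$. Let $\nu_1$ be largest. For $j\ne1$, (3) gives $\Delta(H_j)\le\nu_j\le r/2$. If $\nu_j>0$, then $e(H_j)\le\nu_j(2\nu_j-1)<r\nu_j$, and replacing $H_j$ by $\nu_j$ stars $K_{1,r}$ contradicts the definition of $f(r,r)$. Hence all edges of $H$ lie in $V_1$.
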